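\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{figure}{section}

\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\bP{\mathbf P}
\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\Es}[1]{{\mathbf E}^*\!\left[#1\right]}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of survival and extinction for a branching process with deletions and mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph process $\cG(p,q)$ of Eslava, Penington and Skerman is a Poisson branching process with mean $1+p$, modified by deletions and mergers that occur with probability $q$. They proved that, for small $p$, it passes from survival to extinction at $q=\frac25p+O(p^2)$.

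We give a short, self-contained proof of their theorem, with explicit constants. For survival, the estimate on the expected growth is reduced to counting copies of five small trees. For extinction, we assign weights to the offspring and use Poisson thinning to obtain a linear recursion with non-negative coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the graph process $\cG(p,q)$ introduced by Eslava, Penington and Skerman~\cite{EPS}. This is a branching process in which cousins can merge, and in which an individual with many close relatives tends to have fewer offspring. Its genealogy contains cycles, and individuals of the same generation need not have independent lines of descent. Our aim is a simpler proof of the conditions for survival and extinction found in~\cite{EPS}.

The process was designed to imitate the exploration of a bond percolation cluster in the hypercube or in $\Z^d$. If the graph has degree $\Omega$ and edges are open with probability $\rho$, the relevant parameters are $1+p=(\Omega-1)\rho$ and $q=(\Omega-1)^{-2}$. The line $q=\frac25p$ then becomes $\rho=(\Omega-1)^{-1}+\frac52(\Omega-1)^{-3}$. Up to $O(\Omega^{-4})$, this is the critical probability computed by Hara and Slade~\cite{HS95} for $\Z^d$, and by van der Hofstad and Slade~\cite{HS06} for both graphs. The connection is heuristic (see~\cite[Section~2]{EPS}) and plays no part in the proof.

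\subsection{Definition of the graph process $\cG(p,q)$}

Fix $p>-1$ and $q\in[0,1]$, and write
\[
\lambda:=1+p,\qquad \theta:=1-q.
\]
The process is an increasing sequence of graphs $(G_n)_{n\ge0}$. The vertices of $G_n$, called \emph{individuals}, are divided into generations $I_0,\dots,I_n$, and $G_0$ is a single vertex. We pass from $G_n$ to $G_{n+1}$ in two stages.
\begin{enumerate}
\item \emph{Deletions.} For $u\in I_n$, let $k_u$ count the vertices at distance exactly three from $u$ in $G_n$. Independently, each $u\in I_n$ produces a Poisson number of potential offspring with mean $\lambda$, each of which is retained with probability $\theta^{k_u}$. We reserve the word \emph{offspring} for those retained. Their number $N_u$ is Poisson with mean
\[
m_u:=\lambda\theta^{k_u}.
\]
Attach the offspring of each $u$ to $u$ as leaves, and let $\tilde I_{n+1}$ be the set of all these leaves.
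\item \emph{Mergers.} Each pair of offspring at distance exactly four is \emph{linked} with probability $q$, independently of the other pairs. The individuals of $I_{n+1}$ are the connected components of the graph that the links form on $\tilde I_{n+1}$. To obtain $G_{n+1}$, add these individuals to $G_n$, and join $v\in I_{n+1}$ to $u\in I_n$ by one edge whenever $v$ contains an offspring of $u$. In that case $u$ is a \emph{parent} of $v$, and $v$ is a \emph{child} of $u$.
\end{enumerate}
Two distinct individuals with a common parent are \emph{siblings}. Two offspring are at distance four exactly when their parents are siblings, so links can only join cousins. Let $Z_n:=|I_n|$. The process \emph{survives} if $Z_n>0$ for every $n$, and otherwise it \emph{dies out}.

\subsection{Main result}

The following is Theorem~1.1 of~\cite{EPS}. There it is stated with unspecified constants $C$ and $p_0$ satisfying $Cp_0<1$; we obtain $C=5$ and $p_0=1/100$.

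\begin{thm}\label{thm:phases}
Let $0<p\le 1/100$ and $q\in[0,1]$.
\begin{itemize}
\item If $q<\frac25p(1-5p)$, then $\cG(p,q)$ survives with positive probability.
\item If $q>\frac25p(1+5p)$, then $\cG(p,q)$ dies out almost surely.
\end{itemize}
\end{thm}

To our knowledge, the only earlier proof is the one in~\cite{EPS}; the same authors study a model with mergers alone in~\cite{EPS2}. The proof in~\cite{EPS} bounds the expected numbers of deletions and mergers from both sides, using moments up to order six, and follows $\cG(p,q)$ and an auxiliary process in parallel.

Our proof of survival keeps the plan of~\cite{EPS}, and takes three ideas from it:
\begin{itemize}
\item the division of the vertices at distance three into great-grandparents, aunts and distant relatives;
\item the observation that a distant relative requires two links \cite[Lemmas~6.1 and~6.2]{EPS};
\item the Galton--Watson process of renewed vertices, and the way these vertices are counted \cite[Propositions~3.3 and~3.4]{EPS}.
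\end{itemize}
We shorten this argument in two ways. One counting lemma, which extends \cite[Lemma~5.2]{EPS} by allowing links, supplies all the moment estimates. Also, we start the process from a path, so that there is only one process to follow and the early generations need no separate estimate.

Our proof of extinction is different. We bound the effects of mergers and of aunts together, by giving each offspring a weight, and then use the fact that the children of an individual that escape merging are conditionally Poisson in number. This replaces the lower bounds of \cite[Section~7]{EPS}, and it needs no control of distant relatives or of chains of links.

No result of~\cite{EPS} is assumed. Besides elementary properties of the Poisson distribution, we use only that a Galton--Watson process with mean greater than one survives with positive probability~\cite[Chapter~I]{AN72}.

\subsection{Outline}

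In Section~\ref{sec:outline} we state three propositions and deduce Theorem~\ref{thm:phases} from them. Section~\ref{sec:count} contains the counting lemma and the estimate on expected growth. Section~\ref{sec:renew} turns growth into survival, and Section~\ref{sec:upper} proves the recursion that gives extinction.

\section{Outline of the proof of Theorem~\ref{thm:phases}}\label{sec:outline}

From now on $0<p\le1/100$. Let $\cF_n$ be the $\sigma$-algebra generated by the construction up to $G_n$. Let $Y_n:=|\tilde I_n|$, and let $M_n$ be the number of links in $\tilde I_n$. Adding a link lowers the number of components by at most one, so
\begin{equation}\label{eq:basic}
Y_n-M_n\le Z_n\le Y_n,\qquad\text{and}\qquad \E{Y_{n+1}\mid\cF_n}=\sum_{u\in I_n}m_u\le\lambda Z_n.
\end{equation}

For survival we work under the conditional law
\[
\bP^*:=\bP(\,\cdot\mid Z_1=Z_2=Z_3=1),\qquad\text{and write}\quad z_n:=\Es{Z_n}.
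\]
The conditioning event has probability $(\lambda e^{-\lambda})^3>0$. Under $\bP^*$, the first three individuals have one offspring each, $G_3$ is a path, and the usual rules apply thereafter. We measure the loss due to deletions and mergers by
\[
L_n:=\sum_{u\in I_n}(\lambda-m_u)+M_{n+1}.
\]
By~\eqref{eq:basic},
\begin{equation}\label{eq:balance}
\lambda z_n-\Es{L_n}\le z_{n+1}\le\lambda z_n\qquad\text{for }n\ge3.
\end{equation}
The first proposition bounds the loss. In the coefficient $\frac52=1+1+\frac12$, the three terms come from great-grandparents, aunts and links.

\begin{prop}\label{prop:loss}
Let $\kappa:=\frac52\lambda^4q+2\lambda^9q^2$. For $n\ge3$,
\[
\Es{L_n}\le\kappa\max_{1\le k\le3}z_{n-k}.
\]
\end{prop}

The second says that expected growth, with small losses, implies survival.

\begin{prop}\label{prop:renew}
If $z_n\to\infty$ and $\Es{L_n}\le pz_n$ for all $n\ge3$, then $\cG(p,q)$ survives with positive probability.
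\end{prop}

For extinction we use the original law $\bP$, and count offspring in place of individuals. Write $b_n:=\E{Y_n}$.

\begin{prop}\label{prop:upper}
Let $\gamma:=\lambda\theta\left(1-\frac32q(1-7p)\right)$. If $q\le p$, then for $n\ge4$,
\[
b_{n+1}\le\gamma\max_{0\le k\le3}b_{n-k}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Suppose first that $q<\frac25p(1-5p)$. Since $(1-5p)\lambda^4\le(1-p)^5(1+p)^4\le1-p$ and $2\lambda^9q^2<p^2$, we have $\kappa<p(1-p)+p^2=p$. Now $z_0=z_1=z_2=z_3=1$. If $z_0\le\dots\le z_n$ for some $n\ge3$, then Proposition~\ref{prop:loss} and~\eqref{eq:balance} give
\[
\Es{L_n}\le\kappa z_n\qquad\text{and}\qquad z_{n+1}\ge(\lambda-\kappa)z_n>z_n.
\]
By induction these inequalities hold for all $n\ge3$. As $\lambda-\kappa>1$, Proposition~\ref{prop:renew} applies.

Suppose next that $q>\frac25p(1+5p)$. Since $\bP(Z_n>0)\le\E{Z_n}\le b_n$, it is enough to show that $b_n\to0$. For $n\ge3$, each $u\in I_n$ has a great-grandparent, so $k_u\ge1$ and $b_{n+1}\le\lambda\theta b_n$. This settles the case $q\ge p$, where $\lambda\theta\le1-p^2$. If $q<p$, then
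\[
\log\gamma\le p-q-\tfrac32q(1-7p)=p-\tfrac52q\left(1-\tfrac{21}5p\right)<p-p(1+5p)\left(1-\tfrac{21}5p\right)<0.
\]
Proposition~\ref{prop:upper} and induction give $b_n\le\gamma^{\lfloor(n-1)/4\rfloor}\max_{1\le k\le4}b_k$, which tends to zero.
\end{proof}

\section{Counting patterns, proof of Proposition~\ref{prop:loss}}\label{sec:count}

Call an individual \emph{unmerged} if it consists of a single offspring, and \emph{merged} otherwise. An unmerged individual has exactly one parent. In a merged individual, every offspring belongs to a link.

\subsection{The counting lemma}

A \emph{pattern} is a finite rooted tree in which some pairs of nodes of equal depth are marked. A \emph{copy} of the pattern, rooted in generation $n$, assigns an individual of $I_n$ to the root and distinct offspring to the other nodes. We say that the root represents its individual, and that any other node represents the individual containing its offspring. We require that
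\begin{itemize}
\item each non-root node is assigned an offspring of the individual represented by the node above it;
\item each marked pair is assigned a linked pair of offspring.
\end{itemize}
Different nodes may represent the same individual. Figure~\ref{fig:patterns} shows the five patterns we need.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9, v/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}
\draw (0,3) node[v]{} -- (0,2) node[v]{} -- (0,1) node[v]{} -- (0,0) node[v]{};
\node at (0,-1.1) {(a)};
\end{scope}
\begin{scope}[shift={(2,0)}]
\draw (-.5,0) node[v]{} -- (-.5,1) node[v]{} -- (0,2) node[v]{} -- (.5,1) node[v]{};
\node at (0,-1.1) {(b)};
\end{scope}
\begin{scope}[shift={(4.5,0)}]
\draw (-.5,0) node[v]{} -- (-.5,1) node[v]{} -- (0,2) node[v]{} -- (.5,1) node[v]{} -- (.5,0) node[v]{};
\draw[dashed,thick] (-.5,0)--(.5,0);
\node at (0,-1.1) {(c)};
\end{scope}
\begin{scope}[shift={(8.5,0)}]
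\node[v,label=above:$x$] (x) at (0,2) {};
\node[v,label=left:$w_0$] (w0) at (-1,1) {};
\node[v,label=right:$w_1$] (w1) at (0,1) {};
\node[v,label=right:$w_2$] (w2) at (1,1) {};
\node[v,label=below:$y$] (y) at (-1.7,0) {};
\node[v,label=below:$y_0$] (y0) at (-1,0) {};
\node[v,label=below:$y_1$] (y1) at (0,0) {};
\node[v,label=below:$y_2$] (y2) at (1,0) {};
\draw (y)--(w0)--(x)--(w1)--(y1) (w0)--(y0) (x)--(w2)--(y2);
\draw[dashed,thick] (y0)--(y1)--(y2);
\node at (0,-1.1) {(d)};
\end{scope}
\begin{scope}[shift={(13,0)}]
\node[v] (r) at (.25,3) {};
\node[v,label=left:$x$] (x) at (-.5,2) {};
\node[v,label=right:$x'$] (xx) at (1,2) {};
\node[v,label=left:$w_0$] (w0) at (-1,1) {};
\node[v,label=left:$w_1$] (w1) at (0,1) {};
\node[v] (ww) at (1,1) {};
\node[v,label=below:$y$] (y) at (-1.7,0) {};
\node[v,label=below:$y_0$] (y0) at (-1,0) {};
\node[v,label=below:$y_1$] (y1) at (0,0) {};
\draw (y)--(w0)--(x)--(r)--(xx)--(ww) (w0)--(y0) (x)--(w1)--(y1);
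\draw[dashed,thick] (y0)--(y1) (w1)--(ww);
\node at (0,-1.1) {(e)};
\end{scope}
\end{tikzpicture}
\caption{The patterns for (a) a great-grandparent, (b) an aunt, (c) a link, and (d), (e) a distant relative. They have $3,3,4,7$ and $8$ edges. Dashed lines join marked pairs.}\label{fig:patterns}
\end{figure}

\begin{lem}\label{lem:count}
If a pattern has $t$ edges and $\ell$ marked pairs, then the expected number of its copies rooted in generation $n$ is at most $\lambda^tq^\ell\,\E{Z_n}$. The same holds under $\bP^*$, with $z_n$ in place of $\E{Z_n}$.
\end{lem}

\begin{proof}
We build a copy one level at a time. Condition on $\cF_{n+j}$ and fix a copy of the part of the pattern of depth at most $j$. Suppose there are $r$ nodes and $s$ marked pairs at depth $j+1$. The partial copy prescribes a parent in $I_{n+j}$ for each of these $r$ nodes. If $u$ is prescribed $r_u$ times, then the number of ways to assign distinct offspring to them is
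\[
\prod_u N_u(N_u-1)\cdots(N_u-r_u+1),
\]
which has conditional mean $\prod_u m_u^{r_u}\le\lambda^r$. Given the offspring, any $s$ distinct pairs are all linked with probability at most $q^s$. The expected number of extensions is therefore at most $\lambda^rq^s$, and the bound follows by induction on $j$. Under $\bP^*$ only the first three steps of the process change. In those steps $N_u=1$ and there are no links, so the same bound on extensions holds.
\end{proof}

For example, the parents of two linked offspring have a common parent. Each link thus gives at least two copies of pattern~(c), one for each order of its ends. Hence for $n\ge2$,
\begin{equation}\label{eq:M}
\E{M_n}\le\tfrac12\lambda^4q\,\E{Z_{n-2}}\qquad\text{and}\qquad\Es{M_n}\le\tfrac12\lambda^4q\,z_{n-2}.
\end{equation}

\subsection{Distant relatives}

Let $n\ge3$ and $v\in I_n$. Edges join consecutive generations, so a vertex at distance three from $v$ in $G_n$ is either a great-grandparent of $v$ or a member of $I_{n-1}$. In the latter case it is an \emph{aunt} of $v$ if it is a sibling of a parent of $v$, and a \emph{distant relative} otherwise. Let $D_n$ count the individuals of $I_n$ that have a distant relative.

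\begin{lem}\label{lem:distant}
For $n\ge3$, we have $\Es{D_n}\le q^2(\lambda^7z_{n-2}+\lambda^8z_{n-3})$.
\end{lem}

\begin{proof}
Let $w'$ be a distant relative of $v\in I_n$, and take a path $v,w_0,v',w'$ in $G_n$. As $w_0$ and $w'$ are not siblings, $v'$ is a common child of $w_0$ and $w'$. Choose a shortest chain of links $y_0,y_1,\dots,y_r$ inside $v'$ from an offspring of $w_0$ to an offspring of $w'$, and let $w_i$ be the parent of $y_i$. Consecutive $w_i$ are siblings, so $r\ge2$. By minimality $w_2\ne w_0$, so $w_0,w_1,w_2$ are distinct. Let $y$ be an offspring of $w_0$ contained in $v$; it differs from every $y_i$ because $v\neq v'$. Finally, let $x$ be a common parent of $w_0$ and $w_1$.

If $w_1$ is unmerged, then $x$ is its only parent, so $x$ is also a parent of $w_2$. This gives a copy of pattern~(d) rooted at $x\in I_{n-2}$.

If $w_1$ is merged, take an offspring of $x$ contained in $w_1$. It is linked to an offspring of some sibling $x'$ of $x$. This gives a copy of pattern~(e), rooted at a common parent of $x$ and $x'$ in $I_{n-3}$.

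In either case the copy determines $y$, and hence $v$. Both patterns have two marked pairs, so Lemma~\ref{lem:count} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Suppose $v\in I_n$ has $g_v$ great-grandparents and $a_v$ aunts. If it has no distant relative, then $\lambda-m_v=\lambda(1-\theta^{g_v+a_v})\le\lambda q(g_v+a_v)$. In any case $\lambda-m_v\le\lambda$. Therefore
\[
L_n\le\lambda q\sum_{v\in I_n}g_v+\lambda q\sum_{v\in I_n}a_v+M_{n+1}+\lambda D_n.
\]
The first sum is at most the number of copies of pattern~(a) rooted in generation $n-3$. The second is at most the number of copies of pattern~(b) rooted in generation $n-2$. By Lemma~\ref{lem:count}, \eqref{eq:M} and Lemma~\ref{lem:distant},
\[
\Es{L_n}\le\lambda^4q\left(z_{n-3}+z_{n-2}+\tfrac12z_{n-1}\right)+q^2\left(\lambda^8z_{n-2}+\lambda^9z_{n-3}\right)\le\kappa\max_{1\le k\le3}z_{n-k}.\qedhere
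\]
\end{proof}

\section{Renewed vertices, proof of Proposition~\ref{prop:renew}}\label{sec:renew}

Call an individual \emph{lone} if it has exactly one parent and no siblings. An individual is \emph{renewed} if it, its parent and its grandparent are all lone. Let $R_n$ count the renewed individuals in $I_n$. Under $\bP^*$, the unique individual of $I_3$ is renewed.

\begin{lem}\label{lem:restart}
Let $n\ge3$. Conditional on $\cF_n$, the descendants of distinct renewed individuals of $I_n$ form disjoint, independent processes. Each has the law of the descendants of the individual of $I_3$ under $\bP^*$.
\end{lem}

\begin{proof}
Let $v\in I_n$ be renewed, with parent $v_1$, grandparent $v_2$ and great-grandparent $v_3$. For $j\ge n$, let $H_j$ be the subgraph of $G_j$ induced by $v_3,v_2,v_1,v$ and the descendants of $v$. We claim that no vertex of $H_j$ other than $v_3$ has a neighbour in $G_j$ outside $H_j$. For $j=n$ this follows from the definition. If it holds for $j$, then the generation-$j$ vertices of $H_j$ have all their parents, and hence all their siblings, in $H_j$. Their offspring can thus be linked only to one another, and the claim holds for $j+1$.

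Each generation-$j$ vertex $u$ of $H_j$ is at distance at least three from $v_3$, so by the claim $k_u$ can be computed within $H_j$. Thus $(H_j)_{j\ge n}$ follows the rules of the process, starting from a path with three edges. For distinct renewed individuals, these processes are disjoint and use separate offspring numbers and links, so they are independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renew}]
Let $n\ge3$, let $U\subseteq I_n$ be an $\cF_n$-measurable set, and let $U'$ be the set of lone children of members of $U$. An individual with exactly one offspring has a lone child unless that offspring belongs to a link. Hence
\[
|U'|\ge|\{u\in U:N_u=1\}|-2M_{n+1}.
\]
Since $e^\lambda<3$, the conditional probability that $N_u=1$ is $m_ue^{-m_u}\ge\frac13m_u\ge\frac13-(\lambda-m_u)$. It follows that
\[
\Es{|U'|}\ge\tfrac13\Es{|U|}-2\Es{L_n}\ge\tfrac13\Es{|U|}-2pz_n.
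\]
Apply this in three successive generations, starting from $U=I_n$. The individuals obtained at the end are renewed, so by the upper bound in~\eqref{eq:balance},
\[
\Es{R_{n+3}}\ge\tfrac1{27}z_n-2p\left(\tfrac19z_n+\tfrac13z_{n+1}+z_{n+2}\right)\ge\left(\tfrac1{27}-3p\right)z_n.
\]
As $3p<\frac1{27}$ and $z_n\to\infty$, we can fix $n\ge3$ with $\Es{R_{n+3}}>1$.

Now start from the individual of $I_3$, take its renewed descendants $n$ generations later, then their renewed descendants $n$ generations after that, and so on. By Lemma~\ref{lem:restart}, these form a Galton--Watson process with mean $\Es{R_{n+3}}>1$. So $\cG(p,q)$ survives with positive probability under $\bP^*$, and therefore also under $\bP$.
\end{proof}

\section{Upper bounds, proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We first show that the unmerged children of an individual behave like an ordinary Poisson family. For $x\in I_n$, let $\eta_x$ be the number of unmerged children of $x$.

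\begin{lem}\label{lem:poisson}
For each $x\in I_n$ there are random variables $\mu_x,\nu_x\in[0,\lambda]$ such that
\begin{enumerate}
\item[\it i)] $m_w=\nu_x$ for every unmerged child $w$ of $x$;
\item[\it ii)] conditional on $\cF_n$, $\mu_x$ and $\nu_x$, the law of $\eta_x$ is Poisson with mean $\mu_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu_x:=\lambda\theta^j$, where $j$ counts the vertices at distance two from $x$ in $G_{n+1}$. An unmerged child $w$ of $x$ is a leaf of $G_{n+1}$ attached to $x$. Thus $k_w=j$, which proves {\it i)}. Note that removing these leaves does not change $j$.

Condition on $\cF_n$, on the offspring of all individuals of $I_n$ other than $x$, and on the links among those offspring. Let $B$ be the set of offspring of the siblings of $x$. The offspring of $x$ are linked to i.i.d.\ random subsets of $B$, and never to one another. For $A\subseteq B$, let $N_x(A)$ count the offspring of $x$ that are linked to exactly the set $A$. By Poisson thinning, the $N_x(A)$ are independent Poisson variables. In particular $\eta_x=N_x(\emptyset)$ has mean $\mu_x:=m_x\theta^{|B|}$. The variables $N_x(A)$ with $A\ne\emptyset$ determine $G_{n+1}$ apart from the unmerged children of $x$, so they determine $\nu_x$. This proves {\it ii)}.
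\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $n\ge4$ and set $\tau:=3q/\lambda$. Write $S(w)$ for the set of siblings of $w$.

\medskip\noindent\emph{Step 1: weighting the offspring.}
Give an offspring $y\in\tilde I_n$ with parent $w$ the weight
\[
\omega_y:=\tfrac12+\tfrac12\,\theta^{2|S(w)|}\,\I{y\text{ belongs to no link}}.
\]
We claim that
\begin{equation}\label{eq:weight}
m_v\le\lambda\theta\sum_{y\in v}\omega_y\qquad\text{for every }v\in I_n.
\end{equation}
If $v$ is merged, the sum is at least one, while $k_v\ge1$ because $v$ has a great-grandparent. If $v$ is unmerged with parent $w$, then all members of $S(w)$ are also at distance three from $v$. So $k_v\ge1+|S(w)|$, and~\eqref{eq:weight} follows from $t\le\frac12+\frac12t^2$ with $t=\theta^{|S(w)|}$.

Condition on $\cF_{n-1}$, and take $w\in I_{n-1}$. The siblings of $w$ have in total a Poisson number of offspring, independent of $N_w$, with mean
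\[
h_w:=\sum_{w'\in S(w)}m_{w'}.
\]
A given offspring of $w$ therefore belongs to no link with probability $e^{-qh_w}$. Since $|S(w)|\ge h_w/\lambda$ and $\lambda\ge1$, we have $\theta^{2|S(w)|}e^{-qh_w}\le e^{-\tau h_w}$. The expected total weight of the offspring of $w$ is thus at most $m_w-\frac12m_w(1-e^{-\tau h_w})$. Summing~\eqref{eq:weight} over $v$ and using~\eqref{eq:basic}, we obtain
\begin{equation}\label{eq:delta}
b_{n+1}\le\lambda\theta\left(b_n-\tfrac12\E{\Delta}\right),\qquad\text{where}\quad\Delta:=\sum_{w\in I_{n-1}}m_w\left(1-e^{-\tau h_w}\right).
\end{equation}

\medskip\noindent\emph{Step 2: keeping only unmerged individuals.}
The terms of $\Delta$ are non-negative. Keep only those with $w$ unmerged, and group them by the unique parent $x\in I_{n-2}$ of $w$. By Lemma~\ref{lem:poisson}, such a $w$ has $m_w=\nu_x$ and $h_w\ge(\eta_x-1)\nu_x$. Since $1-e^{-t}$ is increasing and is at least $t-\frac12t^2$ for $t\ge0$,
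\[
\Delta\ge\sum_{x\in I_{n-2}}\left(\tau\nu_x^2\,\eta_x(\eta_x-1)-\tfrac12\tau^2\nu_x^3\,\eta_x(\eta_x-1)^2\right).
\]
A Poisson variable $\eta$ with mean $\mu$ has $\E{\eta(\eta-1)}=\mu^2$ and $\E{\eta(\eta-1)^2}=\mu^2(1+\mu)$. Also $\frac12\tau\nu_x(1+\mu_x)\le\frac32q(1+\lambda)\le4q$. Lemma~\ref{lem:poisson} therefore gives
\begin{equation}\label{eq:square}
\E{\Delta}\ge\tau(1-4q)\,\E{\sum_{x\in I_{n-2}}(\mu_x\nu_x)^2}.
\end{equation}

\medskip\noindent\emph{Step 3: closing the recursion.}
Every merged individual contains a link, so $I_{n-1}$ has at most $M_{n-1}$ merged individuals. By Lemma~\ref{lem:poisson}, and then by~\eqref{eq:M} and $\lambda^5\le2$,
\[
\E{\sum_{x\in I_{n-2}}\mu_x\nu_x}=\E{\sum_{\substack{w\in I_{n-1}\\ w\text{ unmerged}}}m_w}\ge b_n-\lambda\E{M_{n-1}}\ge b_n-qb_{n-3}.
\]
Now apply $(\mu_x\nu_x)^2\ge2\mu_x\nu_x-1$ in~\eqref{eq:square}, and recall that $\E{Z_{n-2}}\le b_{n-2}$. With $\alpha:=\frac12\tau(1-4q)\in[0,\frac12]$, this gives $\frac12\E{\Delta}\ge\alpha(2b_n-b_{n-2}-2qb_{n-3})$. Substituting into~\eqref{eq:delta},
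\[
b_{n+1}\le\lambda\theta\big((1-2\alpha)\,b_n+\alpha\,b_{n-2}+2\alpha q\,b_{n-3}\big).
\]
The three coefficients are non-negative, and their sum is $\lambda\theta(1-\alpha(1-2q))$. Since $q\le p$,
\[
\alpha(1-2q)=\frac{3q}{2}\cdot\frac{(1-4q)(1-2q)}{1+p}\ge\tfrac32q(1-7p).
\]
The sum of the coefficients is therefore at most $\gamma$, which completes the proof.
\end{proof}

\end{document}
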